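\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[A Local--Global Principle for Persistence Modules]{A Local--Global Principle for Persistence Modules over Arbitrary Posets and Field Choice in Multiparameter Persistent Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local--global principle for pointwise free and finitely-generated persistence modules over a principal ideal domain. Over an arbitrary poset, finite or not, such a module is a direct sum of interval modules exactly when this holds over every coefficient field with one common barcode, and exactly when it holds on every finite subposet. For finite posets we also treat modules with no interval decomposition. We characterize when a single decomposition over the ring induces the indecomposable decomposition over every field, and when a single resolution induces every minimal interval resolution. These results answer the field-choice problem for multiparameter persistent homology. They also give a polynomial-time algorithm for interval decomposition over the integers on any finite poset.
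\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Fix a principal ideal domain (PID) $R$ and a poset $P$. A \emph{persistence module} is a functor $f:P\to R\text{-Mod}$. Ordinary persistent homology produces such functors with $P$ totally ordered, while zigzag and multiparameter persistence \cite{CdS,CZ} require other posets. Computations are nearly always carried out over one chosen field. One would like to know when the outcome is independent of that choice, and whether it then comes from a decomposition over the integers.

For totally-ordered $P$, Luo and Henselman-Petrusek \cite{LH1,LH2} gave the answer: a pointwise free and finitely-generated module has an interval decomposition if and only if its structure maps have free cokernels. This criterion already fails for a zigzag with three elements (Example \ref{ex:zigzag}). Our first theorem answers the question for every poset. A \emph{coefficient field} is a field $F$ that is an $R$-algebra, and $f_F$ denotes $f\otimes_R F$ (see Section \ref{sec:background} for the other definitions).

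\begin{theorem}[Main result]\label{thm:main}
Let $P$ be any poset, and let $f:P\to R\text{-}\mathrm{Mod}$ be pointwise free and finitely-generated. The following are equivalent.
\begin{enumerate}
\item $f$ has an interval decomposition.
\item $f_F$ has an interval decomposition for every coefficient field $F$, and its barcode does not depend on $F$.
\item The restriction of $f$ to each finite subposet has an interval decomposition.
\end{enumerate}
\end{theorem}

Most multiparameter modules have no interval decomposition over any field, and for them the object of interest is the decomposition into indecomposables. Call $f=f^1\oplus\cdots\oplus f^t$ a \emph{universal decomposition} if every $f^i_F$ is indecomposable for every coefficient field $F$. The existence of one can be detected by counting.

\begin{theorem}\label{thm:universal}
Let $P$ be finite, and let $f$ be pointwise free and finitely-generated. Then $f$ has a universal decomposition if and only if the number of indecomposable summands of $f\otimes_R A$ is the same for all $A$, where $A$ ranges over the coefficient fields and the rings $R/p^k$ with $p$ prime and $k\ge1$. If $\dim_F\End(f_F)$ does not depend on $F$, then it is enough to let $A$ range over the coefficient fields.
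\end{theorem}

Both restrictions in Theorem \ref{thm:universal} are needed. Fields alone do not suffice in general (Example \ref{ex:four}), and the theorem is false for infinite posets (Example \ref{ex:infinite}). We also prove a local--global principle for minimal interval resolutions (Theorem \ref{thm:resolution}). Section \ref{sec:applications} applies these results to persistent homology and gives the algorithm.

Over a field, interval decompositions exist for totally-ordered posets \cite{Gabriel,CB} and for zigzags \cite{CdS,Botnan}. For a general poset one still has a decomposition into indecomposables \cite{BCB}. Interval decomposability of two-parameter modules over a field is studied in \cite{ABENY,BLO}. In particular, it cannot be tested on subgrids of bounded size \cite{BLO}, so the size of the subposets in Theorem \ref{thm:main}(3) cannot be bounded.

The dependence on the field was characterized for finite one-parameter filtrations by Obayashi and Yoshiwaki \cite{OY}. The closest earlier results to ours are those of \cite{LH1}, which include a polynomial-time algorithm for finite totally-ordered posets, and their extension to infinite totally-ordered posets in \cite{LH2}. Keagy \cite{Keagy} has since carried this line of work to Noetherian coefficient rings, building on the theory for linear and zigzag posets. Dey and Tinarrage \cite{DT} compare integral and field barcodes of one-parameter filtrations. We know of no earlier local--global result for general posets.

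Two difficulties arise. First, the arguments of \cite{LH1,LH2} use that the images and kernels in $f_a$ form two chains, which is false for general posets. We work with the morphisms between $f$ and interval modules instead. Second, \emph{compactness fails over a PID}. Over a field one can pass from finite subposets to $P$ by linear algebra, but Example \ref{ex:infinite} gives a module over $\Z$ in which an interval submodule splits off on every finite subposet and does not split off globally. To prove Theorem \ref{thm:main}, we show that the decompositions on finite subposets have a \emph{normal form} which is preserved by restriction. The normal forms then glue automatically.

The proof of Theorem \ref{thm:universal} adapts two classical ideas from integral representation theory: Maranda's lifting of morphisms modulo prime powers, and the theory of genera of lattices \cite[\S\S30--31]{CR}. We prove the forms of these that we need.

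\section{\textbf{Background and notation}}\label{sec:background}

\subsection{Persistence modules}

We write $f_a$ for the value of $f$ at $a\in P$, and $f(a\le b)$ for its structure maps. Morphisms are natural transformations. A subset $S\subseteq P$ carries the induced order, and $f|_S$ is the restriction. For an $R$-algebra $A$ we put $f_A=f\otimes_RA$.

\medskip
\noindent\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule}{
Throughout, $R$ is a PID with fraction field $K$, and $f$ is a persistence module over $R$ such that every $f_a$ is free of finite rank. For a prime $p$ of $R$, we write $R_p$ for the $p$-adic completion of $R$ and $K_p$ for its fraction field.}}
\medskip

\begin{definition}
A subset $J\subseteq P$ is \emph{convex} if $a\le c\le b$ and $a,b\in J$ imply $c\in J$. It is an \emph{interval} if it is nonempty, convex, and connected under comparability. The \emph{interval module} $h^J$ equals $R$ on $J$ and $0$ elsewhere, with identity maps inside $J$. An \emph{interval decomposition} is an isomorphism with a direct sum of interval modules. The multiset of intervals that occur is the \emph{barcode}, and its members are \emph{bars}.
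\end{definition}

The restriction $h^J|_S$ is the direct sum of the interval modules of the connected components of $J\cap S$.

We use the following theorem of Botnan and Crawley-Boevey \cite[Theorem 1.1]{BCB}: over a field, every pointwise finite-dimensional persistence module is a direct sum of indecomposables with local endomorphism rings. By the Krull--Schmidt--Azumaya theorem the summands are unique up to isomorphism. In particular barcodes are well defined, also over $R$, as one sees by tensoring with $K$.

\subsection{Morphisms between interval modules}

Let $I$ and $J$ be intervals. A connected component $C$ of $I\cap J$ is \emph{admissible} for $(I,J)$ if no element of $I\setminus J$ lies below an element of $C$, and no element of $J\setminus I$ lies above an element of $C$. For $x\in I\cap J$, write $I\preceq_xJ$ if the component containing $x$ is admissible. Part (1) below is well known over fields; see \cite{DX}.

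\begin{lemma}\label{lem:hom}
Let $A$ be a commutative $R$-algebra.
\begin{enumerate}
\item A morphism $h^I_A\to h^J_A$ is given by an arbitrary scalar in $A$ on each admissible component, and is zero elsewhere. In particular $\End(h^J_A)=A$.
\item The relation $\preceq_x$ is a partial order on the intervals that contain $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism is a family of scalars $\phi_x$, $x\in I\cap J$, subject to one condition for each pair $x\le y$ with $x\in I$ and $y\in J$. The condition is $\phi_x=\phi_y$ if both points lie in $I\cap J$. It is $\phi_y=0$ if only $y$ does, it is $\phi_x=0$ if only $x$ does, and it is empty otherwise. This proves (1).

Thus $I\preceq_xJ$ holds exactly when some morphism $h^I\to h^J$ is the identity at $x$, so $\preceq_x$ is reflexive and transitive. Suppose that a component $C$ is admissible for both $(I,J)$ and $(J,I)$. Then no element of $(I\cup J)\setminus C$ is comparable to an element of $C$. Since $I$ and $J$ are connected, $I=C=J$.
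\end{proof}

\subsection{Change of coefficients}

Let $P$ be finite, and let $f,g$ be pointwise free and finitely-generated. Consider the map of free $R$-modules
\[
\Phi_{f,g}:\prod_a\Hom(f_a,g_a)\to\prod_{a\le b}\Hom(f_a,g_b),\qquad
\phi\mapsto\bigl(g(a\le b)\phi_a-\phi_bf(a\le b)\bigr)_{a\le b}.
\]
For every $A$ we have $\Hom(f_A,g_A)=\ker(\Phi_{f,g}\otimes A)$.

\begin{lemma}\label{lem:base}
Let $P$ be finite.
\begin{enumerate}
\item The natural map $\Hom(f,g)\otimes A\to\Hom(f_A,g_A)$ is bijective if $A$ is flat over $R$, and injective if $A=R/p$.
\item $\Phi_{f,g}$ has free cokernel if and only if $\dim_F\Hom(f_F,g_F)$ is independent of the coefficient field $F$. In that case the map in (1) is bijective for all $A$.
\item Suppose that $p^s$ kills the $p$-primary torsion of the cokernel of $\Phi_{f,g}$. Then every morphism $f_{R/p^{s+1}}\to g_{R/p^{s+1}}$ agrees modulo $p$ with a morphism $f\to g$.
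\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Phi_{f,g}$ in Smith normal form, with nonzero diagonal entries $d_1,\dots,d_r$. Then $\Hom(f,g)$ is given by $x_1=\dots=x_r=0$, and $\Hom(f_A,g_A)$ is given by $d_1x_1=\dots=d_rx_r=0$. Parts (1) and (2) follow. In (3), no $d_i$ is divisible by $p^{s+1}$, so $d_ix_i\equiv0\pmod{p^{s+1}}$ forces $x_i\equiv0\pmod p$.
\end{proof}

\section{\textbf{Necessity}}\label{sec:necessity}

\begin{theorem}\label{thm:necessity}
If $f$ has an interval decomposition, then conditions (2) and (3) of Theorem \ref{thm:main} hold.
\end{theorem}

\begin{proof}
If $f\cong\bigoplus h^J$, then $f_F\cong\bigoplus h^J_F$ and $f|_S\cong\bigoplus h^J|_S$. Each $h^J|_S$ is a direct sum of interval modules.
\end{proof}

\section{\textbf{Sufficiency}}\label{sec:sufficiency}

\begin{theorem}\label{thm:sufficiency}
In Theorem \ref{thm:main}, condition (2) implies (3), and (3) implies (1).
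\end{theorem}

\begin{proof}
The proof assembles the results of the subsections below. Condition (2) passes to each finite subposet, so it implies (3) by Proposition \ref{prop:finite}. If (3) holds, then $f_K$ has an interval decomposition by Proposition \ref{prop:field}. Proposition \ref{prop:glue} then gives an interval decomposition of $f$.
\end{proof}

\subsection{Finite posets}

Let $P$ be finite. For an interval $J$, composition defines a bilinear form on free $R$-modules of finite rank,
\[
\beta_J:\Hom(f,h^J)\times\Hom(h^J,f)\to\End(h^J)=R.
\]
There is a corresponding form for $f_F$. By Lemma \ref{lem:hom}(2), every composite $h^J\to h^I\to h^J$ with $I\ne J$ vanishes. Hence, if $f_F$ has an interval decomposition, the rank of the form for $f_F$ is the multiplicity of $J$ in its barcode.

Conditions (b) and (d) below take the place of the free-cokernel criterion.

\begin{prop}\label{prop:finite}
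For finite $P$, the following are equivalent.
\begin{enumerate}
\item[(a)] $f$ has an interval decomposition.
\item[(b)] Every $f_F$ has an interval decomposition, and $\Phi_{f,f}$ has free cokernel.
\item[(c)] Every $f_F$ has an interval decomposition, with barcode independent of $F$.
\item[(d)] $f_K$ has an interval decomposition, and for each of its bars $J$ the matrix of $\beta_J$ has free cokernel.
\end{enumerate}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). By Lemma \ref{lem:hom}(1), $\dim_F\End(f_F)$ does not depend on $F$. Apply Lemma \ref{lem:base}(2).

(b)$\Rightarrow$(c). Every coefficient field is an extension of $K$ or of some $R/p$, so it suffices to compare $K$ with $R/p$. Let $J_1,\dots,J_m$ be the bars of $f_{R/p}$. By Lemma \ref{lem:base}, $\End(f_{R/p})$ is the reduction of $\End(f_{R_p})$ modulo $p$. Orthogonal idempotents lift over the complete ring $R_p$, so $f_{R_p}=X^1\oplus\dots\oplus X^m$, where $X^i$ reduces to the interval module of $J_i$. Thus $X^i$ has rank one on $J_i$, vanishes elsewhere, and has invertible structure maps inside $J_i$. It follows that $X^i\otimes K_p$ is indecomposable with support $J_i$. By uniqueness of decompositions over $K_p$, the bars of $f_K$ are $J_1,\dots,J_m$.

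(c)$\Rightarrow$(d). By Lemma \ref{lem:hom}(1), the dimensions of $\Hom(h^J_F,f_F)$ and $\Hom(f_F,h^J_F)$ do not depend on $F$. By Lemma \ref{lem:base}(2), the form for $f_F$ is therefore $\beta_J\otimes F$. So the matrix of $\beta_J$ has the same rank over every $F$, and its cokernel is free.

(d)$\Rightarrow$(a). Let $m_J$ be the multiplicity of $J$ in $f_K$. The Smith normal form of $\beta_J$ has exactly $m_J$ nonzero entries, and they are units. This gives morphisms
\[
\iota_J:(h^J)^{m_J}\to f,\qquad \rho_J:f\to(h^J)^{m_J},\qquad \rho_J\iota_J=\mathrm{id}.
\]
Put $g=\bigoplus_J(h^J)^{m_J}$, and assemble these into $\iota:g\to f$ and $\rho:f\to g$. At a point $x$, the matrix of $\rho\iota$ is block triangular with respect to $\preceq_x$, and its diagonal blocks are identities. So $\iota_x$ is a split injection. Since $g_x$ and $f_x$ have the same rank, $\iota_x$ is an isomorphism.
\end{proof}

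\subsection{Passing to infinite posets over a field}

From now until the end of this section, $P$ is arbitrary.

\begin{lemma}\label{lem:extend}
Let $X$ be a pointwise finite-dimensional persistence module over a field, and let $S\subseteq P$ be finite. There is a finite set $T\supseteq S$ such that every endomorphism of $X|_T$ agrees on $S$ with an endomorphism of $X$.
\end{lemma}

\begin{proof}
The images of the maps $\End(X|_T)\to\End(X|_S)$ form a downward directed family of subspaces of a finite-dimensional space. Choose $T$ whose image is the smallest, and let $\phi$ belong to that image.

Extending $\phi$ to $X$ means solving a system of linear equations, each in finitely many unknowns. Every finite subsystem involves only finitely many points of $P$, so it is solvable by the choice of $T$. Over a field this implies that the whole system is solvable: the right-hand sides define a linear functional on the span of the left-hand sides, and that functional extends to the span of all the unknowns.
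\end{proof}

\begin{prop}\label{prop:field}
Let $Y$ be a pointwise finite-dimensional persistence module over a field. If every finite restriction of $Y$ has an interval decomposition, then so does $Y$.
\end{prop}

\begin{proof}
By \cite{BCB}, it suffices to show that a summand $X$ of $Y$ with local endomorphism ring is an interval module. Finite restrictions of $X$ have interval decompositions, by the Krull--Schmidt theorem. Let $J$ be the support of $X$, let $S$ be a finite set that meets $J$, and choose $T$ as in Lemma \ref{lem:extend}.

The projections onto the interval summands of $X|_T$ restrict to orthogonal idempotents in the image of $\End(X)\to\End(X|_S)$. That image is a local ring, so only one of these idempotents is nonzero. Thus $X|_S$ is the restriction of a single interval module on $T$.

This holds for every such $S$. Hence $X$ has dimension one on $J$, the set $J$ is convex, and the structure maps inside $J$ are invertible. Moreover, these maps and their inverses compose to the identity around any closed path in $J$. Finally $J$ is connected, because $X$ is indecomposable. Transporting a nonzero vector from one point of $J$ to all the others gives an isomorphism with the interval module of $J$.
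\end{proof}

\subsection{A normal form}

Fix a module $g=\bigoplus_J(h^J)^{m_J}$ of finite rank at every point, where $J$ runs over a set of distinct intervals and $m_J\geq 1$. We call these intervals the bars.

Let $\B$ be the set of triples $b=(I,J,C)$ such that $I$ and $J$ are bars and $C$ is admissible for $(I,J)$. The triples $(J,J,J)$ are called \emph{diagonal}. Let $A$ be $R$ or $K$. By Lemma \ref{lem:hom}, an endomorphism $\phi$ of $g_A$ is the same as an arbitrary family of $m_J\times m_I$ matrices $\phi_b$ over $A$, indexed by $b=(I,J,C)\in\B$.

For finite $S\subseteq P$, let $\B_S$ be the set of triples with $C\cap S\ne\emptyset$. It is finite, because each point lies in finitely many bars. The restriction of $\phi$ to $S$ determines, and is determined by, the matrices $\phi_b$ with $b\in\B_S$. Thus the image $E_S(A)$ of $\End(g_A)\to\End(g_A|_S)$ is a ring with coordinates indexed by $\B_S$. For $S\subseteq S'$, the restriction map $E_{S'}(A)\to E_S(A)$ simply forgets coordinates.

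For $b=(I,J,C)\in\B_S$ and $x\in C\cap S$, multiplying matrices at $x$ gives
\begin{equation}\label{eq:product}
(\psi\phi)_b=\sum_{L:\ I\preceq_xL\preceq_xJ}\psi_{(L,J,C'')}\,\phi_{(I,L,C')},
\end{equation}
where $C'$ and $C''$ are the components that contain $x$. Define the \emph{height} of $b$ in $\B_S$ to be the least number of terms in this sum, over all $x\in C\cap S$. If $x$ attains the minimum and $L\ne I,J$, then both triples in the term of $L$ have smaller height than $b$, by Lemma \ref{lem:hom}(2).

By \eqref{eq:product}, taking diagonal coordinates is a ring homomorphism on $E_S(A)$. Its kernel is nilpotent, since it consists of strictly triangular matrices at each point of $S$. Call an element \emph{unipotent} if its diagonal coordinates are identity matrices. The units of $E_S(A)$ are then the products $du$, where $d$ has only diagonal coordinates, these are invertible, and $u$ is unipotent. This factorization is unique.

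Choose, once and for all, a set $\Theta\subseteq K$ of representatives for $K/R$. For each $m$, choose a set $\Delta_m$ of representatives for the cosets $d\,\GL_m(R)$ in $\GL_m(K)$.

\begin{definition}
A unit $du$ of $E_S(K)$ is \emph{reduced} if each diagonal coordinate of $d$ lies in the appropriate $\Delta_m$, and all entries of the nondiagonal coordinates of $u$ lie in $\Theta$.
\end{definition}

\begin{lemma}[Normal form]\label{lem:normal}
Each coset $\phi\,E_S(R)^\times$ in $E_S(K)^\times$ contains exactly one reduced element. For $S\subseteq S'$, restriction takes reduced elements of $E_{S'}(K)$ to reduced elements of $E_S(K)$.
\end{lemma}

\begin{proof}
Write $\phi=du$. The elements of the coset are
\[
du\cdot d'u'=(dd')\cdot wu',\qquad w=d'^{-1}ud',
\]
where $d'u'$ runs over $E_S(R)^\times$. Exactly one $d'$ puts the coordinates of $dd'$ in the sets $\Delta_m$. Fix it. For nondiagonal $b$, equation \eqref{eq:product} gives
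\[
(wu')_b=w_b+u'_b+(\text{terms that involve only coordinates of smaller height}).
\]
By induction on height, there is exactly one choice of the matrices $u'_b$ over $R$ that puts all entries of every $(wu')_b$ in $\Theta$. The second assertion holds because restriction is a ring homomorphism that forgets coordinates.
\end{proof}

\subsection{Gluing}

\begin{prop}\label{prop:glue}
Suppose that $f_K$ and all finite restrictions of $f$ have interval decompositions. Then $f$ has an interval decomposition.
\end{prop}

\begin{proof}
Let $g$ be the direct sum of interval modules over $R$ that has the barcode of $f_K$. Fix an isomorphism $f_K\cong g_K$, and use it to regard both $f$ and $g$ as submodules of $g_K$. For finite $S$, put
\[
X_S=\{\phi\in E_S(K)^\times:\ \phi(g_x)=f_x\text{ for all }x\in S\}.
\]

We first show that $X_S$ is nonempty. Choose $T\supseteq S$ by applying Lemma \ref{lem:extend} to $g_K$. The modules $g|_T$ and $f|_T$ have interval decompositions and become equal over $K$. They therefore have the same barcode, and so are isomorphic. An isomorphism $g|_T\to f|_T$ extends to an automorphism of $g_K|_T$. By the choice of $T$, this automorphism and its inverse restrict to elements of $E_S(K)$. We obtain an element of $X_S$.

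Each coordinate of $E_S(K)$ is a block of the matrix at some point of $S$. Hence the stabilizer of $g|_S$ in $E_S(K)^\times$ is $E_S(R)^\times$, and $X_S$ is a single coset of that group. Let $\phi^S$ be its reduced element. If $S\subseteq S'$, the restriction of $\phi^{S'}$ is reduced and lies in $X_S$, so it equals $\phi^S$ by Lemma \ref{lem:normal}.

The elements $\phi^S$ thus define an endomorphism $\phi$ of $g_K$. It is invertible at every point and satisfies $\phi(g)=f$. Hence $f\cong g$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The theorem of \cite{LH2} is a special case. Indeed, if $P$ is totally ordered and all cokernels are free, then the rank of $f_F(a\le b)$ does not depend on $F$. On a finite chain these ranks determine the barcode, so Proposition \ref{prop:finite} gives condition (3).

\section{\textbf{Modules without interval decompositions}}\label{sec:general}

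\subsection{Universal decompositions}

For an Artinian ring $\Gamma$, let $t(\Gamma)$ be the largest number of pairwise orthogonal nonzero idempotents in $\Gamma$. If $P$ is finite and $A$ is a field or $R/p^k$, then $f_A$ has exactly $t(\End(f_A))$ indecomposable summands.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Suppose that $f=f^1\oplus\dots\oplus f^t$ is universal. A nontrivial decomposition of $f^i_{R/p^k}$ would remain nontrivial modulo $p$, by Nakayama's lemma. So $f_A$ has $t$ indecomposable summands for every $A$ in the statement.

Conversely, suppose that this number is always $t$. Put $\Lambda=\End(f)$, an $R$-algebra that is free of finite rank, and let $\overline K$ be an algebraic closure of $K$. By Lemma \ref{lem:base}(1),
\[
t(\Lambda\otimes K)=t(\Lambda\otimes\overline K)=t.
\]
Fix a prime $p$, and choose $s$ as in Lemma \ref{lem:base}(3) for $\Phi_{f,f}$. The ring $\End(f_{R/p^{s+1}})$ contains $t$ orthogonal nonzero idempotents. Their reductions modulo $p$ are nonzero, and by Lemma \ref{lem:base} they lie in the subring $\Lambda/p\Lambda$ of $\End(f_{R/p})$. Therefore $t(\Lambda/p\Lambda)\ge t$.

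By Lemma \ref{lem:idempotents} in the appendix, $\Lambda$ contains $t$ orthogonal nonzero idempotents. They sum to $1$, because $t(\Lambda\otimes K)=t$. So $f=f^1\oplus\dots\oplus f^t$, where each $f^i$ is nonzero and pointwise free. For every $F$, the modules $f^i_F$ are nonzero and $f_F$ has only $t$ indecomposable summands. Hence each $f^i_F$ is indecomposable.

If $\dim_F\End(f_F)$ is independent of $F$, then Lemma \ref{lem:base}(2) allows us to take $s=0$ for every $p$. The argument then uses only fields.
\end{proof}

\subsection{Interval resolutions}

A second substitute for the barcode is a resolution by interval modules \cite{AENY,BBH}. We recall the definition. Let $P$ be finite, and let $X$ be a pointwise finite-dimensional module over a field $F$. For an interval $J$, put
\begin{equation}\label{eq:top}
Q_J(X)=\operatorname{coker}\Bigl(\bigoplus_{I\ne J}\Hom(h_F^I,X)\otimes\Hom(h_F^J,h_F^I)\to\Hom(h_F^J,X)\Bigr).
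\end{equation}
Lifting a basis of each $Q_J(X)$ gives a morphism from a direct sum of interval modules to $X$. This is the \emph{interval cover} of $X$. It is unique up to isomorphism, it is surjective, and every morphism from an interval module to $X$ factors through it. Covering the successive kernels gives the \emph{minimal interval resolution}, which has finite length \cite{AENY}. Its \emph{terms} are the barcodes in the various degrees.

\begin{theorem}\label{thm:resolution}
Let $P$ be finite. The terms of the minimal interval resolution of $f_F$ are independent of $F$ if and only if there is an exact sequence
\[
0\to g^\ell\to\dots\to g^0\to f\to0,
\]
with each $g^i$ a direct sum of interval modules over $R$, that becomes the minimal interval resolution over every coefficient field.
\end{theorem}

\begin{proof}
Such a sequence clearly makes the terms independent of $F$. For the converse we induct on the length of the resolution.

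The functor $\Hom(h^J_F,-)$ is exact on the minimal resolution. Taking the alternating sum of dimensions and using Lemma \ref{lem:hom}(1), we see that $\dim_F\Hom(h^J_F,f_F)$ is independent of $F$. By Lemma \ref{lem:base}(2), each $\Hom(h^J,f)$ commutes with change of coefficients.

Define $Q_J(f)$ over $R$ by the formula \eqref{eq:top}. Then $Q_J(f)\otimes F=Q_J(f_F)$. This space has constant dimension by hypothesis, so $Q_J(f)$ is free. Lifting a basis of each $Q_J(f)$ gives a morphism $\pi:g^0\to f$ such that every $\pi_F$ is an interval cover. In particular $\pi$ is surjective. It splits at each point, so $\ker\pi$ is pointwise free and $(\ker\pi)_F=\ker(\pi_F)$. Either $\ker\pi=0$, or the induction hypothesis applies to $\ker\pi$.
\end{proof}

\subsection{Examples}

The following examples, with $R=\Z$, mark the limits of the theorems.

\begin{example}\label{ex:zigzag}
Consider the zigzag $\Z\to\Z^2\leftarrow\Z$ on the points $1,2,3$, where the two generators map to $(1,0)$ and $(1,2)$. Both cokernels are free. The bars over $\Q$ are $\{1,2\}$ and $\{2,3\}$, while the bars over $\Z/2$ are $\{1,2,3\}$ and $\{2\}$. So there is no interval decomposition over $\Z$, although there is one over every field.
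\end{example}

\begin{example}\label{ex:four}
Let $P$ consist of four incomparable points and a maximum. Put $W=\Z^2$ at each minimal point and $W\oplus W$ at the maximum. Embed the four copies of $W$ as $W\oplus0$, $0\oplus W$, the diagonal, and the graph of
\[
T=\begin{pmatrix}0&2\\0&4\end{pmatrix}.
\]
Then $\End(f_A)$ is the centralizer of $T$ in $M_2(A)$. Over every field $T$ is diagonalizable, so $f_F$ is the sum of two indecomposables, each with dimensions $(1,1,1,1;2)$. Over $\Z/4$ the centralizer of $T$ is local. Hence $f_{\Z/4}$ and $f$ are indecomposable.
\end{example}

\begin{example}\label{ex:infinite}
Let $P$ have elements $x_k,y_k,z_k$ for $k\ge0$, where $y_k$ and $z_k$ lie above both $x_k$ and $x_{k+1}$. Put $f_{x_k}=f_{z_k}=\Z^2$ and $f_{y_k}=\Z$. Let both maps into $f_{y_k}$ be $(u,v)\mapsto v$. Let $f(x_{k+1}\le z_k)$ be the identity, and let $f(x_k\le z_k)$ be $(u,v)\mapsto(u+v,3v)$.

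The vectors $(u,0)$ form an interval submodule $h$, which vanishes at the points $y_k$. The quotient $f/h$ has rank one everywhere and is indecomposable over every field. A complement to $h_A$ in $f_A$ is spanned at $x_k$ by a vector $(s_k,1)$, and it exists exactly when the equations
\[
s_k+1=3s_{k+1}\qquad(k\ge0)
\]
have a solution in $A$. They have one if $2$ or $3$ is invertible in $A$, hence over every field and every $\Z/p^j$. Any finite number of them can be solved in $\Z$, so $h$ also splits off on every finite subposet.

However, the equations give $2s_0-1=3^k(2s_k-1)$ for all $k$, which is impossible in $\Z$. In a nontrivial decomposition of $f$, one summand would be isomorphic to $h$ over $\Q$. It would vanish at every $y_k$, and so it would equal $h$. Thus $f$ is indecomposable.
\end{example}

\section{\textbf{Application: Field choice in multiparameter persistent homology}}\label{sec:applications}

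Let $\K$ be a functor from a poset $P$ to topological spaces, such as a multiparameter filtration or a zigzag. The next theorem extends \cite[Theorem 5.1]{LH2} to all posets. Freeness of the homology groups is now part of the conclusion rather than a hypothesis.

\begin{theorem}\label{thm:homology}
Suppose that $H_n(\K_a;\Z)$ and $H_{n-1}(\K_a;\Z)$ are finitely generated for all $a\in P$. The following are equivalent.
\begin{enumerate}
\item $H_n(\K;F)$ has an interval decomposition for every field $F$, and its barcode does not depend on $F$.
\item $H_n(\K;\Z)$ has an interval decomposition, and every $H_{n-1}(\K_a;\Z)$ is free.
\end{enumerate}
When these hold, one decomposition over $\Z$ induces a decomposition of $H_n(\K;G)$, with the same bars, for every abelian group $G$.
\end{theorem}

\begin{proof}
Put $f=H_n(\K;\Z)$. If every $H_{n-1}(\K_a;\Z)$ is free, the universal coefficient theorem gives a natural isomorphism $f\otimes G\cong H_n(\K;G)$. This shows that (2) implies (1) and the last assertion.

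Now assume (1). Then $\dim_FH_n(\K_a;F)$ is independent of $F$. Any $p$-torsion in $H_n(\K_a;\Z)$ or $H_{n-1}(\K_a;\Z)$ would make this dimension larger over $\Z/p$ than over $\Q$. So both groups are free, $f_F\cong H_n(\K;F)$ for all $F$, and Theorem \ref{thm:main} applies.
\end{proof}

A multiparameter filtration of a finite complex is determined by its restriction to a finite grid. If its integer homology in degrees $n$ and $n-1$ is free, then Theorems \ref{thm:universal} and \ref{thm:resolution} apply to $f=H_n(\K;\Z)$ on that grid. In particular, suppose that the number of summands of $H_n(\K;F)$ and the dimension of its endomorphism algebra are independent of $F$. Then the decompositions over all fields come from one decomposition over $\Z$.

Finally, we extend the algorithmic result of \cite{LH1} from finite chains to all finite posets. A poset can have exponentially many intervals, so the candidate bars must be found first.

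\begin{cor}\label{cor:algorithm}
Let $P$ be a finite poset, and let $f$ be given by integer matrices. One can decide in polynomial time whether $f$ has an interval decomposition, and compute one if it does.
\end{cor}

\begin{proof}
Compute the algebra $\End(f_\Q)$, its radical, and the primitive central idempotents of its semisimple quotient. This takes polynomial time \cite{FR}. Lift each of these idempotents to an arbitrary element $z\in\End(f_\Q)$, and form the set
\[
J_z=\{a\in P:\operatorname{tr}(z_a)\ne0\}.
\]
If $f_\Q$ has an interval decomposition, the radical consists of the endomorphisms whose diagonal coordinates vanish, and the sets $J_z$ are exactly the bars.

For each distinct $J_z$ that is an interval $J$, compute bases of $\Hom(h^J,f)$ and $\Hom(f,h^J)$. Then compute the Smith normal form of $\beta_J$ together with the transformation matrices. This also takes polynomial time \cite{KB}. The unit entries of these normal forms give a morphism $\iota:\bigoplus_J(h^J)^{m_J}\to f$, as in the proof of Proposition \ref{prop:finite}. That proof shows that $\iota$ is an isomorphism if $f$ has an interval decomposition. The converse is clear, so it remains only to test whether each $\iota_a$ is invertible over $\Z$.
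\end{proof}

\appendix

\section{\textbf{A lemma on idempotents}}

This appendix supplies the lemma used in the proof of Theorem \ref{thm:universal}. We use three standard facts about a finite-dimensional algebra $\Gamma$ over a field.
\begin{itemize}
\item Orthogonal idempotents lift modulo nilpotent ideals, so such quotients do not change $t(\Gamma)$.
\item For an idempotent $e$, we have $t(\Gamma)=t(e\Gamma e)+t((1-e)\Gamma(1-e))$.
\item The number $t(\Gamma)$ cannot decrease under field extension, and it no longer changes once the field is algebraically closed.
\end{itemize}
Let $\Lambda$ be an $R$-algebra that is free of finite rank, and put $\Lambda_p=\Lambda\otimes R_p$. Orthogonal idempotents lift from $\Lambda/p\Lambda$ to $\Lambda_p$. Hence
\begin{equation}\label{eq:t}
t(\Lambda\otimes K)\le t(\Lambda\otimes\overline K),\qquad
t(\Lambda/p\Lambda)\le t(\Lambda\otimes K_p)\le t(\Lambda\otimes\overline K).
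\end{equation}

\begin{lemma}\label{lem:idempotents}
Suppose that $t(\Lambda\otimes K)=t(\Lambda\otimes\overline K)=t$, and that $t(\Lambda/p\Lambda)\ge t$ for every prime $p$. Then $\Lambda$ contains $t$ orthogonal nonzero idempotents.
\end{lemma}

\begin{proof}
The hypothesis says that all the inequalities in \eqref{eq:t} are equalities. If $e\in\Lambda$ is idempotent, additivity shows that the same is true for $e\Lambda e$ and $(1-e)\Lambda(1-e)$. By induction it therefore suffices, when $t\ge2$, to find one idempotent other than $0$ and $1$.

\smallskip
\noindent\emph{Step 1: Reduction to a matrix algebra.}
The intersection of $\Lambda$ with the radical of $\Lambda\otimes K$ is a nilpotent ideal with $R$-free quotient. Passing to this quotient, we may assume that
\[
\Gamma:=\Lambda\otimes K=\prod_jM_{m_j}(D_j),\qquad\sum_jm_j=t,
\]
where the $D_j$ are division algebras. Since $t(\Gamma\otimes K_p)=t$, each $D_j\otimes K_p$ is local.

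For each $p$, lift $t$ orthogonal nonzero idempotents from $\Lambda/p\Lambda$ to $\Lambda_p$. As $t(\Gamma\otimes K_p)=t$, they sum to $1$ and are primitive in $\Gamma\otimes K_p$. So each lies in a single factor, and the identity of each factor is a sum of some of them. That identity thus lies in $\Lambda_p$ for every $p$, and hence in $\Lambda$. If there are at least two factors, we are done. Assume now that $\Gamma=M_m(D)$ with $m\ge2$.

\smallskip
\noindent\emph{Step 2: A projective lattice.}
Let $e_{ij}$ be the matrix units, and put $V=\Gamma e_{11}$. Let $\Sigma$ be a finite set of primes such that all $e_{ij}$ lie in $\Lambda_p$ for $p\notin\Sigma$. For $p\notin\Sigma$, put $L_p=\Lambda_pe_{11}$.

For $p\in\Sigma$, let $\epsilon_p\in\Lambda_p$ be one of the idempotents from Step 1. Because $D\otimes K_p$ is local, there is an isomorphism of modules $(\Gamma\otimes K_p)\epsilon_p\cong V\otimes K_p$. Let $L_p$ be the image of $\Lambda_p\epsilon_p$.

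The lattices $L_p$ differ from the completions of $\Lambda e_{11}$ at only finitely many primes. So they are the completions of a $\Lambda$-stable lattice $L\subseteq V$. Every $L_p$ is cyclic and projective over $\Lambda_p$. Projectivity can be checked on completions, so $L$ is a projective $\Lambda$-module.

\smallskip
\noindent\emph{Step 3: The lattice is cyclic.}
By Nakayama's lemma, whether an element generates $L_p$ depends only on its class modulo $pL_p$. By the Chinese remainder theorem, some $v\in L$ generates $L_p$ for all $p\in\Sigma$. Let $N$ be the product of the primes in $\Sigma$. After adding an element of $NL$ to $v$, we may assume that $e_{11}v\ne0$.

The element $e_{11}v$ is then invertible in $D=e_{11}\Gamma e_{11}$. Let $\Sigma'$ be the finite set of primes outside $\Sigma$ at which its inverse does not lie in $\Lambda_p$. Put $L'=L\cap e_{22}V$. For $p\notin\Sigma$, the completion of $L'$ is $e_{22}L_p$. We may therefore choose $w\in NL'$ with
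\[
w\equiv e_{21}-e_{22}v\pmod{pL_p}\qquad\text{for all }p\in\Sigma'.
\]
We claim that $v'=v+w$ generates every $L_p$.
\begin{itemize}
\item If $p\in\Sigma$, then $v'\equiv v\pmod{pL_p}$.
\item If $p\in\Sigma'$, then $e_{12}v'\equiv e_{11}\pmod{pL_p}$, and $e_{11}$ generates $L_p$.
\item For any other $p$, we have $e_{11}v'=e_{11}v$, so $e_{11}=(e_{11}v)^{-1}v'\in\Lambda_pv'$.
\end{itemize}
Hence $L=\Lambda v'$.

Since $L$ is projective, the surjection $\Lambda\to L$ splits. Thus $L\cong\Lambda e$ for an idempotent $e\in\Lambda$. Finally, $\Gamma e\cong V$ and $m\ge2$, so $e\ne0,1$.
\end{proof}

\end{document}
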